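\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\nr}{n_{\mathrm r}}
\newcommand{\nt}{n_{\mathrm t}}
\newcommand{\snr}{\mathsf{snr}}
\newcommand{\T}{{\mathsf T}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Ball}{\mathcal B}
\newcommand{\tv}{\bm\theta}
\newcommand{\xv}{\bm x}
\newcommand{\yv}{\bm y}
\newcommand{\hv}{\bm h}
\newcommand{\qv}{\bm q}
\newcommand{\uv}{\bm u}
\newcommand{\vv}{\bm v}
\newcommand{\sv}{\bm s}
\newcommand{\mv}{\bm m}
\newcommand{\Xm}{\bm X}
\newcommand{\Ym}{\bm Y}
\newcommand{\Hm}{\bm H}
\newcommand{\Jm}{\bm J}
\newcommand{\Sm}{\bm\Sigma}
\newcommand{\Id}{\mathbf I}
\newcommand{\dd}{\,\mathrm d}
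\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Chol}{Chol}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}

\title{A Short Proof of the Asymptotic Capacity of\\ 1-Bit MIMO Fading Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this work, we give a short and self-contained proof of the two theorems of Yang and Combes on the capacity of 1-bit MIMO fading channels with many receive antennas. The original proof invokes the Clarke--Barron theorem. Ours compares the likelihood with one explicit Gaussian density, by a single Taylor expansion, and evaluates this comparison at two random points. A point drawn from the Gaussian density gives the upper bound on the capacity. A point drawn from the posterior gives the matching lower bound, by symmetry. No Laplace approximation, central limit theorem, or efficient estimator is needed. The same argument covers the coherent and the non-coherent channel, at every signal-to-noise ratio, and identifies the optimal input in both cases.
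\end{abstract}

\section{Introduction}

A receiver with a large antenna array can save power by keeping only the sign of each sample. The resulting multi-input multi-output (MIMO) channel is nonlinear, and its capacity is known only in special cases. These include the scalar channel~\cite{SDM} and vector channels at low signal-to-noise ratio (SNR)~\cite{MNS}.

Yang and Combes~\cite{YC24} determined the capacity under Gaussian fading, up to a term that vanishes as the number $\nr$ of receive antennas grows, both with and without channel knowledge at the receiver. They observed that the antennas deliver i.i.d.\ samples from a family indexed by the input, and applied the theorem of Clarke and Barron~\cite{CB94} on Jeffreys' prior. Their extension to other channels~\cite{YC25} builds on the same theorem. The analytic difficulty thus lies in~\cite{CB90,CB94}, where a mixture of likelihoods is evaluated by Laplace's method and the contribution of distant parameter values has to be controlled.

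In this work, we prove directly the form of the Clarke--Barron formula that the two channels require.

\begin{proposition}\label{prop:main}
Let the family $f(\yv;\tv)$, $\tv\in\Omega\subseteq\R^d$, satisfy the conditions of Section~\ref{sec:cond}, with Fisher information matrix $\Jm(\tv)$. Let $\Kc\subset\Omega$ be compact with positive volume, and define
\[
 j(\tv):=\sqrt{\det\Jm(\tv)},\qquad V:=\int_\Kc j(\tv)\dd\tv .
\]
If $\yv_1,\dots,\yv_n$ are i.i.d.\ with density $f(\cdot\,;\tv)$ given $\tv$, then, as $n\to\infty$,
\begin{equation}\label{eq:main}
 \sup I(\tv;\yv_1,\dots,\yv_n)=\frac d2\log\frac{n}{2\pi e}+\log V+o(1),
\end{equation}
where the supremum is over all distributions of $\tv$ on $\Kc$. Jeffreys' prior $p^*:=j/V$ on $\Kc$ attains the supremum up to $o(1)$, and every sequence of distributions that does so converges weakly to $p^*$.
\end{proposition}

The formula is due to Clarke and Barron, and the statement on weak convergence to Scholl~\cite{Scholl}. Our contribution is the proof, which has two ideas.

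First, we use for both bounds the same Gaussian density $g$, obtained from the quadratic expansion of the log-likelihood at the transmitted value $\tv$~\cite[Ch.~7]{vdV}. For the upper bound, we apply Jensen's inequality with respect to $g$. This device appears in~\cite{CB90,KN,LH}. With a density centered at $\tv$, as in~\cite{LH}, it misses the constant in~\eqref{eq:main} by $d/2$ nats. The center of $g$ moves with the data, which removes this loss.

Next, for the lower bound, we compare the posterior with $g$. The usual comparison~\cite{BA} needs a Gaussian density that the receiver can compute, centered at an estimator (see~\cite{Agg} for a recent instance), and the exact constant then requires that estimator to be efficient. Our $g$ depends on the unknown $\tv$. We may nevertheless use it, because we evaluate it at a fresh sample from the posterior. This sample is exchangeable with $\tv$, a fact known as the Nishimori identity~\cite{KXZ}, so the log-likelihood terms cancel exactly. We are not aware of an earlier proof of~\eqref{eq:main} along these lines.

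Section~\ref{sec:model} describes the channels, and Section~\ref{sec:proof} proves Proposition~\ref{prop:main}. Sections~\ref{sec:coh} and~\ref{sec:nc} deduce Theorems~1 and~2 of~\cite{YC24}, and Section~\ref{sec:disc} discusses the scope of the argument. The two channel computations that we take from~\cite{YC24}, Lemmas~\ref{lem:param} and~\ref{lem:fisher}, are proved again in the appendix.

\subsubsection*{Notations}
Logarithms are $\log$ in base $2$ and $\ln$ in base $e$, and $D(\cdot\|\cdot)$ is the relative entropy. The norm $\|\cdot\|$ is Euclidean for vectors and Frobenius for matrices, and $\Ball_k$ is the closed unit ball of $\R^k$. The standard normal density and distribution function are $\phi$ and $\Phi$. For $\bm A\succ0$, $\Chol(\bm A)$ is the upper triangular matrix $\bm U$ with positive diagonal such that $\bm U^\T\bm U=\bm A$.

\section{Problem formulation}\label{sec:model}

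\subsection{Channel model}

The model is that of~\cite{YC24}. Over a block of $T$ symbols, the input $\Xm=[\xv_1\ \cdots\ \xv_T]\in\R^{\nt\times T}$ produces the output
\[
 \Ym=\sign(\Hm\Xm+\bm Z)\in\{-1,1\}^{\nr\times T}.
\]
The entries of $\Hm$ and $\bm Z$ are independent $\Nc(0,1)$ variables, independent of $\Xm$ and drawn anew in each block. The input satisfies $\|\xv_k\|^2\le\snr$ for every $k$. We fix $\snr>0$, $\nt$ and $T$, and let $\nr\to\infty$. An input is called \emph{asymptotically optimal} if its rate is within $o(1)$ of the capacity $C$.

\subsection{Coherent communication}

When the receiver knows $\Hm$, we have $C=\frac1T\sup I(\Xm;\Ym,\Hm)$. Given $\Hm$, the $T$ columns pass through independent copies of one channel, so i.i.d.\ columns are optimal and we may take $T=1$. The input is then a vector $\xv\in\sqrt{\snr}\,\Ball_{\nt}$. The antennas deliver $\nr$ i.i.d.\ pairs $(y,\hv)$ with
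\begin{equation}\label{eq:coh}
 \hv\sim\Nc(0,\Id),\qquad p(y\mid\hv,\xv)=\Phi(y\,\hv^\T\xv),\quad y=\pm1 .
\end{equation}

\subsection{Non-coherent communication}

When $\Hm$ is unknown, we have $C=\frac1T\sup I(\Xm;\Ym)$. As in~\cite{YC24}, we assume $\nt\ge T\ge2$. For $\qv=(q_{kl})_{k<l}\in\R^{T(T-1)/2}$, let $\Sm(\qv)$ be the symmetric $T\times T$ matrix with unit diagonal and off-diagonal entries $q_{kl}$. Define
\[
 \gamma:=\frac{\snr}{1+\snr},\qquad
 \Qc_\gamma:=\{\qv:\Sm(\qv)\succeq(1-\gamma)\Id\}=\{\qv:\Sm(\qv/\gamma)\succeq0\}.
\]
This set is closed, convex, contained in the cube $|q_{kl}|\le\gamma$, and contains a neighborhood of the origin.

\begin{lemma}\label{lem:param}
For every admissible $\Xm$, there is $\qv=\qv(\Xm)\in\Qc_\gamma$, continuous in $\Xm$, such that the rows of $\Ym$ are i.i.d.\ copies of
\begin{equation}\label{eq:nc}
 \yv=\sign\bigl(\Nc(0,\Sm(\qv))\bigr).
\end{equation}
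Every interior point $\qv$ of $\Qc_\gamma$ is obtained from the input $\Xm=\sqrt{\snr}\,\Chol(\Sm(\qv/\gamma))$, completed with $\nt-T$ zero rows, whose columns have norm $\sqrt{\snr}$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:param}.
\end{proof}

\section{Capacity with i.i.d.\ outputs}\label{sec:proof}

In this section, we prove Proposition~\ref{prop:main}. We measure information in nats, and write
\[
 \Ym:=(\yv_1,\dots,\yv_n),\qquad \ell(\cdot):=\sum_{i=1}^n\ln f(\yv_i;\cdot),\qquad c_n:=\frac d2\ln\frac{n}{2\pi e}.
\]
All $O(\cdot)$ terms are uniform over $\tv\in\Kc$. The only probabilistic estimate we need is that i.i.d.\ centered vectors satisfy
\begin{equation}\label{eq:four}
 \E\|\vv_1+\dots+\vv_n\|^4\le3n^2\,\E\|\vv_1\|^4 .
\end{equation}
Indeed, when the fourth power is expanded, at most $3n^2$ terms have a nonzero mean.

\subsection{Regularity conditions}\label{sec:cond}

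The set $\Omega$ is open, convex and contains the origin. Each $f(\cdot\,;\tv)$ is a density with respect to a probability measure $\mu$, and $f$ is positive and bounded. We assume the following.
\begin{itemize}
\item[(A1)] The function $\ln f(\yv;\tv)$ is three times continuously differentiable in $\tv$. On each compact subset of $\Omega$, its partial derivatives of orders $1$, $2$, $3$ are bounded in absolute value by some $b(\yv)\in L^4(\mu)$.
\item[(A2)] There is a vector statistic $\bm t(\yv)\in L^4(\mu)$ whose mean $\mv(\tv):=\E_{\tv}\,\bm t(\yv)$ satisfies, on each compact subset of $\Omega$ and for some constant $L$,
\[
 \|\tv'-\tv\|\le L\,\|\mv(\tv')-\mv(\tv)\| .
\]
\end{itemize}
Since $f$ is bounded, (A1) allows differentiation under the integral sign. Hence $\Jm(\tv):=\E_{\tv}[\nabla\ln f\,(\nabla\ln f)^\T]$ is continuous, $\E_{\tv}\nabla\ln f=0$, and $\E_{\tv}\nabla^2\ln f=-\Jm(\tv)$. For a unit vector $\vv$, (A2) and the Cauchy--Schwarz inequality give
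\[
 L^{-2}\le\|\partial_{\vv}\mv(\tv)\|^2=\bigl\|\E_{\tv}[\bm t\;\vv^\T\nabla\ln f]\bigr\|^2\le\E_{\tv}\|\bm t\|^2\cdot\vv^\T\Jm(\tv)\vv .
\]
Thus $\Jm\succ0$, and both $\Jm$ and $\Jm^{-1}$ are bounded on $\Kc$.

We may also assume that $f$ is defined for all $\tv\in\R^d$, with a single bound $b$ in (A1). To arrange this, take a smooth $\chi:\R^d\to[0,1]$ with compact support in $\Omega$ and equal to $1$ near $\Kc$, and replace $f(\yv;\tv)$ by $f(\yv;\chi(\tv)\tv)$. Nothing changes near $\Kc$. The map $\tv\mapsto\chi(\tv)\tv$ has bounded derivatives and takes its values in a compact subset of $\Omega$, so the chain rule provides $b$.

\subsection{Gaussian approximation}

Given the input $\tv\in\Kc$ and the output $\Ym$, put $\sv:=\nabla\ell(\tv)$ and $\Jm:=\Jm(\tv)$, and let
\begin{equation}\label{eq:g}
 g:=\text{the density of }\ \Nc\bigl(\tv+(n\Jm)^{-1}\sv,\ (n\Jm)^{-1}\bigr).
\end{equation}

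\begin{lemma}\label{lem:key}
Let $\tv\in\Kc$ be fixed or random. Let $\tv'$ be any random vector, depending arbitrarily on $(\tv,\Ym)$, such that $\E\|\tv'-\tv\|^4=O(n^{-2})$. Then
\begin{equation}\label{eq:key}
 \E\bigl[\ln g(\tv')-\ell(\tv')+\ell(\tv)\bigr]=c_n+\E\ln j(\tv)+O(n^{-1/2}).
\end{equation}
\end{lemma}
\begin{proof}
With $\uv:=\tv'-\tv$, the definition of $g$ reads
\[
 \ln g(\tv')=\Bigl[\frac d2\ln\frac n{2\pi}+\ln j(\tv)-\frac12\sv^\T(n\Jm)^{-1}\sv\Bigr]+\Bigl[\uv^\T\sv-\frac n2\uv^\T\Jm\uv\Bigr].
\]
Since $\E[\sv\sv^\T\mid\tv]=n\Jm$, the first bracket has mean exactly $c_n+\E\ln j(\tv)$. By Taylor's formula, the second bracket differs from $\ell(\tv')-\ell(\tv)$ by at most $A\|\uv\|^2+d^{3/2}B\|\uv\|^3$, where
\[
 A:=\|\nabla^2\ell(\tv)+n\Jm\|,\qquad B:=\sum_{i=1}^n b(\yv_i).
\]
Given $\tv$, the matrix in $A$ is a sum of $n$ i.i.d.\ centered terms, so $\E A^2=O(n)$. Also $\E B^4=O(n^4)$. By H\"older's inequality, the mean of the error is at most
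\[
 (\E A^2)^{1/2}(\E\|\uv\|^4)^{1/2}+d^{3/2}(\E B^4)^{1/4}(\E\|\uv\|^4)^{3/4}=O(n^{-1/2}).\qedhere
\]
\end{proof}

\subsection{Lower bound}

Let $\tv\sim p^*$. Given $(\tv,\Ym)$, \emph{draw $\tv'$ from the posterior} $p(\cdot\mid\Ym)$. Then $\tv$ and $\tv'$ are i.i.d.\ given $\Ym$, so swapping them preserves the law of $(\tv,\tv',\Ym)$. This has two consequences.

First, $\tv'$ is close to $\tv$. With $\bar{\bm t}:=\frac1n\sum_i\bm t(\yv_i)$, condition (A2) gives
\[
 \|\tv'-\tv\|\le L\|\bar{\bm t}-\mv(\tv)\|+L\|\bar{\bm t}-\mv(\tv')\| .
\]
The two terms have the same law, and the first has fourth moment $O(n^{-2})$ by~\eqref{eq:four}. Hence Lemma~\ref{lem:key} applies.

Second, $\E[\ell(\tv')-\ell(\tv)]=0$. Indeed, this difference changes sign under the swap, and it is integrable because it is bounded by $\sqrt d\,B\|\tv'-\tv\|$.

Now, given $(\tv,\Ym)$, the function $g$ is a fixed probability density and $\tv'$ has density $p(\cdot\mid\Ym)$. Since $D(p(\cdot\mid\Ym)\,\|\,g)\ge0$, we obtain
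\begin{align}
 I(\tv;\Ym)&=\E\ln p(\tv'\mid\Ym)-\E\ln p^*(\tv)\notag\\
 &\ge\E\ln g(\tv')-\E\ln p^*(\tv)\notag\\
 &=c_n+\ln V+O(n^{-1/2}),\label{eq:lower}
\end{align}
where the last step uses~\eqref{eq:key}, the second consequence above, and $j/p^*=V$.

\subsection{Upper bound}

Let $p$ be a continuous positive probability density on $\Kc$. The capacity requires only $p=p^*$, and other choices will serve in the next subsection. To handle the boundary of $\Kc$, extend $p$ to $\R^d$ by
\[
 w(\tv'):=\max_{\bm a\in\Kc}\,p(\bm a)\,e^{-n^{1/4}\|\tv'-\bm a\|},\qquad W:=\int_{\R^d}w(\tv')\dd\tv' .
\]
The function $w$ is integrable. As $n$ grows, it decreases pointwise to $p$ on $\Kc$ and to $0$ elsewhere, so $W\to1$. Consider the output density, with respect to $\mu^{\otimes n}$,
\[
 M(\Ym):=\frac1W\int_{\R^d}w(\tv')\,e^{\ell(\tv')}\dd\tv' .
\]

Fix $\tv\in\Kc$, and let $P_{\tv}$ be the law of $\Ym$. Given $\Ym$, \emph{draw $\tv'$ from $g$}. Then $\tv'-\tv=(n\Jm)^{-1}\sv+(n\Jm)^{-1/2}\bm z$ with $\bm z\sim\Nc(0,\Id)$. By~\eqref{eq:four} applied to $\sv$, this has fourth moment $O(n^{-2})$, so Lemma~\ref{lem:key} applies again. Jensen's inequality gives
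\[
 \ln\bigl(WM(\Ym)\bigr)=\ln\E\Bigl[\frac{w(\tv')e^{\ell(\tv')}}{g(\tv')}\Bigm|\Ym\Bigr]\ge\E\bigl[\ln w(\tv')+\ell(\tv')-\ln g(\tv')\bigm|\Ym\bigr].
\]
Taking $\bm a=\tv$ in the definition of $w$ gives
\[
 \E\ln w(\tv')\ge\ln p(\tv)-n^{1/4}\,\E\|\tv'-\tv\|=\ln p(\tv)-O(n^{-1/4}).
\]
Combining these with~\eqref{eq:key}, we have, uniformly in $\tv\in\Kc$,
\begin{align*}
 D(P_{\tv}\|M)&=\E[\ell(\tv)-\ln M(\Ym)]\\
 &\le\E\bigl[\ln g(\tv')-\ell(\tv')+\ell(\tv)\bigr]-\E\ln w(\tv')+\ln W\\
 &\le c_n+\ln\frac{j(\tv)}{p(\tv)}+o(1).
\end{align*}
For any distribution of $\tv$, with output law $P_{\Ym}$, we have $\E\,D(P_{\tv}\|M)=I(\tv;\Ym)+D(P_{\Ym}\|M)$~\cite[Thm.~4.1]{PW}. Therefore, uniformly over all distributions on $\Kc$,
\begin{equation}\label{eq:upper}
 I(\tv;\Ym)\le c_n+\ln V-\E\ln\frac{p(\tv)}{p^*(\tv)}+o(1).
\end{equation}
With $p=p^*$, this matches~\eqref{eq:lower}. We have proved~\eqref{eq:main} and the asymptotic optimality of $p^*$.

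\subsection{Uniqueness of the limiting input}

Suppose that inputs $\tv_n$ attain the supremum up to $o(1)$. Let $\psi$ be continuous on $\Kc$, with $|\psi|\le1$ and $\int\psi p^*=0$, and let $0<\epsilon\le\frac12$. Choosing $p=(1+\epsilon\psi)p^*$ in~\eqref{eq:upper} gives $\E\ln(1+\epsilon\psi(\tv_n))\le o(1)$. Since $\ln(1+x)\ge x-x^2$ for $|x|\le\frac12$, it follows that $\limsup_n\E\psi(\tv_n)\le\epsilon$. Letting $\epsilon\to0$, and doing the same for $-\psi$, we get $\E\psi(\tv_n)\to0$. This is weak convergence to $p^*$, and Proposition~\ref{prop:main} is proved.\hfill\qedsymbol

\section{Coherent communication}\label{sec:coh}

We first compute the Fisher determinant. With $S\sim\Nc(0,1)$, define
\[
 \xi(s):=\frac{\phi(s)^2}{\Phi(s)\Phi(-s)},\qquad \zeta_k(r):=\E\bigl[S^k\xi(rS)\bigr].
\]

\begin{lemma}\label{lem:fisher}
The family~\eqref{eq:coh} has $\det\Jm(\xv)=\zeta_0(\|\xv\|)^{\nt-1}\zeta_2(\|\xv\|)$.
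\end{lemma}
\begin{proof}
See Appendix~\ref{app:fisher}.
\end{proof}

\begin{theorem}[{\cite[Thm.~1]{YC24}}]\label{thm:coh}
For every $\snr>0$ and $\nt\ge1$, the coherent capacity satisfies
\[
 C=\frac{\nt}2\log\frac{\nr}{2\pi e}+\log\Vol(\Ball_{\nt})+\log\alpha_{\snr,\nt}+o(1)
\]
as $\nr\to\infty$, where
\[
 \alpha_{\snr,\nt}:=\int_0^{\sqrt{\snr}}\zeta_0(r)^{\frac{\nt-1}2}\zeta_2(r)^{\frac12}\,\nt\,r^{\nt-1}\dd r .
\]
The isotropic input whose norm has density proportional to this integrand on $[0,\sqrt{\snr}]$ is asymptotically optimal.\footnote{The range of the norm is printed as $[0,1]$ in~\cite{YC24}. It should be the range of integration above.} Every asymptotically optimal sequence of inputs $\xv$ converges weakly to it.
\end{theorem}
\begin{proof}
Appendix~\ref{app:cond} shows that Proposition~\ref{prop:main} applies with $n=\nr$, $d=\nt$ and $\Kc=\sqrt{\snr}\,\Ball_{\nt}$. By Lemma~\ref{lem:fisher}, $j(\xv)$ depends only on $r=\|\xv\|$. The sphere of radius $r$ has area $\nt\Vol(\Ball_{\nt})r^{\nt-1}$. Hence $V=\Vol(\Ball_{\nt})\,\alpha_{\snr,\nt}$, and $p^*$ is the stated input.
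\end{proof}

\section{Non-coherent communication}\label{sec:nc}

Let $\Jm(\qv)$ denote the Fisher information matrix of the family~\eqref{eq:nc}.

\begin{theorem}[{\cite[Thm.~2]{YC24}}]\label{thm:nc}
For every $\snr>0$ and $\nt\ge T\ge2$, the non-coherent capacity satisfies
\[
 C=\frac{T-1}4\log\frac{\nr}{2\pi e}+\frac1T\log\alpha_{\snr,T}+o(1)
\]
as $\nr\to\infty$, where
\[
 \alpha_{\snr,T}:=\int_{\Qc_\gamma}\sqrt{\det\Jm(\qv)}\dd\qv .
\]
The upper triangular input $\Xm=\sqrt{\snr}\,\Chol(\Sm(\qv/\gamma))$, with $\qv$ of density $\sqrt{\det\Jm(\qv)}/\alpha_{\snr,T}$ on $\Qc_\gamma$, is asymptotically optimal. For every asymptotically optimal sequence of inputs, $\qv(\Xm)$ converges weakly to this distribution.
\end{theorem}
\begin{proof}
Appendix~\ref{app:cond} shows that Proposition~\ref{prop:main} applies with $n=\nr$, $d=T(T-1)/2$ and $\Kc=\Qc_\gamma$. By Lemma~\ref{lem:param}, $I(\Xm;\Ym)=I(\qv(\Xm);\Ym)$ with $\qv(\Xm)\in\Qc_\gamma$, so $TC$ is at most the supremum in~\eqref{eq:main}. The boundary of the convex set $\Qc_\gamma$ has zero volume, so by the same lemma the stated input realizes $p^*$. Dividing~\eqref{eq:main} by $T$ gives the result.
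\end{proof}

\section{Discussions}\label{sec:disc}

\subsection{Lower vs.\ upper bound}

The two bounds express the nonnegativity of the relative entropy between $g$ and a posterior, taken in the two possible directions. Neither requires the mixture to be evaluated, and the parameter space is never split into a near and a far region. The constant $2\pi e$ comes from the first bracket in the proof of Lemma~\ref{lem:key}, whose mean is known exactly. The statistic $\bm t$ serves only to exclude degeneracy and to bound the order of $\tv'-\tv$. Its variance does not enter the result, so a crude sample correlation suffices in both channels.

\subsection{Limitations and extensions}

Theorems~\ref{thm:coh} and~\ref{thm:nc} carry no hypothesis beyond those of~\cite{YC24}. Proposition~\ref{prop:main}, on the other hand, does not replace the Clarke--Barron theorem in full generality, since it asks for a third derivative, bounded densities and the statistic in (A2). It applies to any other channel with i.i.d.\ outputs that meets these conditions. Our error terms depend on $\snr$, $\nt$ and $T$, and we have not studied regimes in which these parameters grow with $\nr$.

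\appendix

\subsection{Verification of the regularity conditions}\label{app:cond}

\subsubsection{Coherent case}
Take $\Omega=\R^{\nt}$. Under $\mu$, let $y$ be a uniform sign and $\hv$ an independent standard Gaussian vector. Then $f=2\Phi(y\hv^\T\xv)\in(0,2)$.

For (A1), put $\kappa:=(\ln\Phi)'=\phi/\Phi$. Since $\kappa'(s)=-\kappa(s)(s+\kappa(s))$, every derivative of $\ln\Phi$ is a polynomial in $s$ and $\kappa(s)$. Moreover, $\kappa(s)=O(1+|s|)$, because $\kappa(s)\to0$ as $s\to+\infty$ and $\kappa(s)/|s|\to1$ as $s\to-\infty$. On a compact set of inputs, $b$ can therefore be chosen as a polynomial in $\|\hv\|$.

For (A2), take $\bm t=y\hv$. Gaussian integration by parts gives
\[
 \mv(\xv)=\E\bigl[(2\Phi(\hv^\T\xv)-1)\hv\bigr]=2\,\E[\phi(\hv^\T\xv)]\,\xv=\sqrt{\frac2\pi}\,\frac{\xv}{\sqrt{1+\|\xv\|^2}} .
\]
The inverse map $\vv\mapsto\vv/\sqrt{2/\pi-\|\vv\|^2}$ is smooth on the open ball $\|\vv\|^2<2/\pi$, and hence Lipschitz on its compact subsets.

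\subsubsection{Non-coherent case}
Take $\Omega=\{\qv:\Sm(\qv)\succ0\}$, which is open, convex and contains $\Qc_\gamma$. Let $\mu$ be uniform on $\{-1,1\}^T$. Then $f(\yv;\qv)$ is $2^T$ times the integral of the $\Nc(0,\Sm(\qv))$ density over an orthant, so $0<f\le2^T$.

For (A1), each $\qv$-derivative of that density is bounded, locally uniformly in $\qv$, by a polynomial times a Gaussian function. Thus $f$ is smooth in $\qv$. As there are finitely many outputs, $b$ can be chosen constant.

For (A2), take $\bm t=(y_ky_l)_{k<l}$. Two standard normal variables with correlation $\cos\beta$ are the projections of a planar isotropic Gaussian vector on two directions at angle $\beta\in[0,\pi]$. Their signs therefore differ with probability $\beta/\pi$. This gives the classical formula $\E[y_ky_l]=\frac2\pi\arcsin q_{kl}$, and (A2) holds with $L=\pi/2$.

\subsection{Proof of Lemma~\ref{lem:param}}\label{app:param}

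The rows of $\Hm\Xm+\bm Z$ are i.i.d.\ $\Nc(0,\Id+\Xm^\T\Xm)$. Multiplying them by $\bm\Lambda:=\diag\bigl((1+\|\xv_k\|^2)^{-1/2}\bigr)$ preserves the signs and normalizes the variances. The resulting covariance defines $\qv(\Xm)$, and satisfies
\[
 \Sm(\qv(\Xm))=\bm\Lambda(\Id+\Xm^\T\Xm)\bm\Lambda\succeq\bm\Lambda^2\succeq(1-\gamma)\Id .
\]
Conversely, if $\qv$ is interior to $\Qc_\gamma$, then $\Sm(\qv/\gamma)\succ0$. The stated input has $\Xm^\T\Xm=\snr\,\Sm(\qv/\gamma)$. Its columns thus have norm $\sqrt{\snr}$, and $\Id+\Xm^\T\Xm=(1+\snr)\Sm(\qv)$.\hfill\qedsymbol

\subsection{Proof of Lemma~\ref{lem:fisher}}\label{app:fisher}

The score is $y\,\phi(\hv^\T\xv)\,\hv/\Phi(y\hv^\T\xv)$. Averaging its outer product over $y$ gives $\Jm(\xv)=\E[\xi(\hv^\T\xv)\hv\hv^\T]$. Choose an orthonormal basis in which $\xv=(r,0,\dots,0)^\T$ with $r=\|\xv\|$. The coordinates of $\hv$ remain independent standard normal variables, so in this basis $\Jm(\xv)=\diag(\zeta_2(r),\zeta_0(r),\dots,\zeta_0(r))$.\hfill\qedsymbol

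\end{document}
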